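\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\B}{\mathscr B}
\newcommand{\GK}{\operatorname{GK-dim}}
\newcommand{\ad}{\operatorname{ad}_c}
\newcommand{\id}{\operatorname{id}}
\newcommand{\YD}{{}^{\Bbbk\Gamma}_{\Bbbk\Gamma}\mathcal{YD}}
\newcommand{\qt}{\widetilde q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}

\title[Pale braidings of rank 4]{Pale braidings of rank 4: a short proof of a corrected classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05}

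\begin{document}

\begin{abstract}
We give a short proof of the classification of the Nichols algebras of finite GK-dimension whose braiding is pale of rank 4. The list published by Andruskiewitsch, Angiono and Moya Giusti is incomplete, and we add the three missing families. The proof compares Hilbert series and needs no presentations in rank 4.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context}
Throughout, $\Bbbk$ is an algebraically closed field of characteristic $0$ and $\Gamma$ is an abelian group. A basic step in the study of pointed Hopf algebras of finite Gelfand--Kirillov dimension is to decide when $\GK\B(V)<\infty$, where $\B(V)$ is the Nichols algebra of a finite-dimensional $V\in\YD$. Such a $V$ is a $\Gamma$-graded $\Gamma$-module, braided by $c(v\otimes w)=g\cdot w\otimes v$ for $v$ of degree $g$.

Write $V=V_1\oplus\dots\oplus V_\theta$ with indecomposable summands. Then $V_i$ is homogeneous of some degree $g_i$, and $g_i$ has a single eigenvalue $q_{ij}$ on $V_j$. We call $q_{ii}$ the \emph{label} of $V_i$ and $\qt_{ij}=q_{ij}q_{ji}$ the \emph{interaction} of $V_i$ and $V_j$. A summand of dimension 1 is a \emph{point}. A larger one is a \emph{block} if $g_i$ acts on it by a single Jordan block, and a \emph{pale block} if $g_i$ acts on it by a scalar. We rely on earlier results about three classes.

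\smallskip
(a) \emph{Diagonal type}, that is, sums of points. The Dynkin diagram has a vertex for each point and an edge for each interaction $\ne1$. We write $(q_{11},\qt_{12},q_{22})$ for a diagram of rank 2.

\begin{Theorem}\label{th:diag}
Let $V$ be of diagonal type.
\begin{enumerate}
\item[(i)] {\rm\cite[Lemma 2.2, Theorem 1.2]{AAHd}} If an edge meets a vertex with label $1$, or if $V$ is of affine Cartan type, then $\GK\B(V)=\infty$.
\item[(ii)] {\rm\cite{H09,AA}} Suppose that $\rho$ is not a root of unity. The diagrams $(-1,\rho,-1)$, $(-1,\rho^{-1},\rho)$ and $(-1,\rho^{-2},\rho)$ give GK-dimension $1$, $1$ and $2$, and their Hilbert series do not depend on $\rho$.
\end{enumerate}
\end{Theorem}

(b) \emph{Homogeneous modules}.

\begin{Theorem}[{\cite[Theorem 1.2.2, Lemma 8.1.1]{AAH}}]\label{th:block}
Let $U\in\YD$ be homogeneous of degree $g$. Suppose that $g$ has a single eigenvalue $\epsilon$ on $U$ but is not a scalar on $U$. Then $\GK\B(U)<\infty$ if and only if $\dim U=2$ and $\epsilon=\pm1$. In that case the Hilbert series is $(1-t)^{-2}$.
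\end{Theorem}

(c) \emph{Dimension $3$}. Let $U$ be of dimension 2 and degree $g$, and let $W$ be a point of degree $h$ and label $p$. Suppose that $g$ acts on $U$ by $\epsilon(1+bN)$ and $h$ by a multiple of $1+aN$, where $N\ne0$ is nilpotent and $(a,b)\ne(0,0)$. Let $r$ be the interaction of $U$ and $W$. For $b\ne0$, the \emph{ghost} is $-2a/b$ if $\epsilon=1$ and $-a/b$ if $\epsilon=-1$.

\begin{Theorem}[{\cite[Theorems 4.1.1 and 8.1.3, Section 4.3]{AAH}}]\label{th:three}
If $\GK\B(U\oplus W)<\infty$, then the following hold.
\begin{enumerate}
\item[(i)] If $r\ne1$, then $r=\epsilon=p=-1$, and $b=0$ or $a=-b$.
\item[(ii)] If $b=0$, then $\epsilon=-1$ and $p=\pm1$. If $b\neq0$, then the ghost lies in $\N_0$.
\end{enumerate}
Moreover, if $\epsilon=-1$, $r=p=1$ and $a=-b$, then the Hilbert series of $\B(U\oplus W)$, with $u$ counting $U$ and $w$ counting $W$, is
\begin{equation}\label{eq:laist}
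\frac{1+uw}{(1-u)^2(1-w)(1-u^2w)}.
\end{equation}
\end{Theorem}

In \cite{AAH} part of this theorem depends on a conjecture on diagonal type, since proved in \cite{AG}.

\subsection{The main theorem}
The next case was studied by Andruskiewitsch, Angiono and Moya Giusti \cite{AAM}, under the following assumptions.

\begin{Hypothesis}\label{hyp}
$V\in\YD$ has dimension 4 and its support generates $\Gamma$. As a braided vector space, $V$ is not of diagonal type, not a block, and not a direct sum of blocks and points. Finally $V$ is connected: so is the graph that joins $i\neq j$ when $c^2\ne\id$ on $V_i\otimes V_j$.
\end{Hypothesis}

Assume also that $\GK\B(V)<\infty$. The hypothesis excludes $\theta=1$ and $\theta=4$. By Theorem \ref{th:block}, every $V_i$ is a point, a pale block, or a block of dimension 2 with label $\pm1$. So we may assume that $V_1$ is a pale block, and three shapes remain.
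\begin{enumerate}
\item The dimensions are $3,1$, and $g_2$ acts on $V_1$ by a single Jordan block.
\item The dimensions are $2,1,1$, and $g_j$ acts on $V_1$ by $q_{j1}(1+a_jN)$ for $j=2,3$.
\item The dimensions are $2,2$. Here $g_2$ acts on $V_1$ by $q_{21}(1+N_1)$, while $g_1$ and $g_2$ act on $V_2$ by $q_{12}(1+aN_2)$ and $q_{22}(1+bN_2)$.
\end{enumerate}
The operators $N$, $N_1$, $N_2$ are non-zero and nilpotent. The pairs $(a_2,a_3)$ and $(a,b)$ are non-zero and matter only up to a scalar. Theorems \ref{th:31}, \ref{th:211} and \ref{th:22} treat the three shapes, and together they prove our main result.

\begin{Theorem}\label{th:main}
Under Hypothesis $\ref{hyp}$, $\GK\B(V)$ is finite exactly when $V$ appears in Table $\ref{tab}$, and its value is the one given there.
\end{Theorem}

\begin{table}[ht]
\caption{In every row $q_{11}=-1$ and $\qt_{12}=1$. The $q_{ij}$ with $i<j$ are arbitrary, and $\mu,\nu\in\{\pm1\}$.}\label{tab}
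\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|c}
\hline
Shape & Name & Parameters & $\GK$\\ \hline
(1) & $\fE_{3,-}$ & $q_{22}=-1$ & 2\\
 & $\fE_{3,+}$ & $q_{22}=1$ & 4\\ \hline
(2), with & $\fE_{\mu,\nu}(a)$, $a\neq0$ & $q_{22}=\mu$, $q_{33}=\nu$, $\qt_{13}=\qt_{23}=1$ & 2\\
$(a_2,a_3)=(1,a)$ & $\fF_{\mu}(a)$, $a\in\{0,-1\}$ & $q_{22}=\qt_{23}=\mu$, $q_{33}=\qt_{13}=-1$ & 4\\ \hline
(3) & $\fS_{2,0}$ & $(q_{22};a,b)=(-1;1,0)$ & 2\\
 & $\fS_{1,+}(-\frac12)$ & $(q_{22};a,b)=(1;-1,2)$ & 2\\
 & $\fS_{1,+}(-1)$ & $(q_{22};a,b)=(1;-1,1)$ & 4\\
 & $\fS_{1,-}$ & $(q_{22};a,b)=(-1;-1,1)$ & 4\\ \hline
\end{tabular}
\end{table}

This is \cite[Theorem 1.5]{AAM} with one correction. The table in \cite{AAM} contains $\fF_+(0)$, there called $\fE_{\star,\infty}$, but not $\fF_-(0)$, $\fF_+(-1)$ or $\fF_-(-1)$. \emph{Thus the ``only if'' part of that theorem is false as printed.} Theorem \ref{th:main} repairs it and recovers the ``if'' part with all the GK-dimensions. Remark \ref{rem:gap} locates the gaps and confirms one counterexample independently.

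The proof in \cite{AAM} finds a presentation and a PBW-basis for each example; the same method is used in characteristic 2 in \cite{BO}. We do not recover the presentations, and we use no result of \cite{AAM}. Instead we prove three general lemmas on Hilbert series. \emph{Slices} give lower bounds and reduce almost every exclusion to dimension 3. \emph{Reflections} give symmetries, so that a Hilbert series need only be computed on a small region. \emph{Degenerations} give upper bounds.

Each of these has antecedents. Reflections come from \cite{H06,AHS,HS13}, see also \cite{Li}; our version allows some non-simple summands. Slices are an elementary substitute for the subquotients in \cite[Section 3]{AAHd}. Degenerating \emph{to} diagonal type is the filtration argument of \cite[Lemma 3.4.2]{AAH}. We also degenerate \emph{from} diagonal type, as in the familiar passage from quantum planes to the Jordan plane. Three of the short exclusions below follow \cite[Propositions 4.3, 5.3 and 6.5]{AAM}, and the relations \eqref{eq:rels} and \eqref{eq:cubic} occur in \cite[Section 4.2]{AAM}.

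\section{Preliminaries}

\subsection{Conventions}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Inequalities between power series are coefficientwise. In Sections 2 and 3, $V=V_1\oplus\dots\oplus V_\theta$ is any finite-dimensional object of $\YD$ such that $V_i$ is homogeneous of degree $g_i$ and $g_i$ has a single eigenvalue $q_{ij}$ on $V_j$.

\subsection{Nichols algebras}
Recall that $\B^n(V)=V^{\otimes n}/\ker\mathbf S_n$, where the symmetrizer $\mathbf S_n=\sum_\sigma c_\sigma$ is the sum of the lifts of all permutations along reduced words. The component $\Delta_{n-1,1}$ of the coproduct is injective for $n\ge1$. Given a homogeneous basis $(v_i)$ of $V$, write $\Delta_{n-1,1}(w)=\sum_i\partial_i(w)\otimes v_i$. Then $\partial_i(ww')=\partial_i(w)\,(g\cdot w')+w\,\partial_i(w')$, where $g$ is the degree of $v_i$.

We grade $\B(V)$ by $\Z^\theta$, placing $V_i$ in degree $\alpha_i$, the $i$-th basis vector. Let $q$ be the bicharacter with $q(\alpha_i,\alpha_j)=q_{ij}$. Subobjects of degrees $\beta$ and $\gamma$ have labels $q(\beta,\beta)$, $q(\gamma,\gamma)$ and interaction $q(\beta,\gamma)q(\gamma,\beta)$.

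The Hilbert series $H_V=\sum_\beta\dim\B^\beta(V)\,t^\beta$ determines $\GK\B(V)$. It does not change under a \emph{twist}, which rescales the $q_{ij}$ while keeping labels, interactions and unipotent parts. Indeed, a rescaling of the summands $V_{i_1}\otimes\dots\otimes V_{i_n}$ conjugates the symmetrizers.

Define $\ell_V$ on $\N_0^\theta$ by
\[
\log H_V=\sum_\beta\ell_V(\beta)\,t^\beta .
\]
Extend it to $\Z^\theta$ by $\ell_V(-\beta)=\ell_V(\beta)$, and by $0$ on vectors having coordinates of both signs. The \emph{part of $H_V$ in a region $C$} is $\exp\sum_{\beta\in C\cap\N_0^\theta}\ell_V(\beta)t^\beta$.

\begin{Remark}\label{rem:log}
Let $\lambda$ be a linear form and $F$ a power series with constant term 1 whose exponents satisfy $\lambda\ge0$. Then the exponents of $\log F$ also satisfy $\lambda\geq0$, and extracting the terms with $\lambda=0$ commutes with $\log$.
\end{Remark}

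\subsection{The splitting technique}
Fix a set $I$ of indices and put $P=\bigoplus_{i\in I}V_i$ and $\mathcal A=\B(P)\#\Bbbk\Gamma$. Let $K=\B(V)^{\operatorname{co}\B(P)}$ be the algebra of right coinvariants. By \cite[Proposition 8.6]{HS13},
\[
\B(V)\simeq K\#\B(P),\qquad K\simeq\B(L),\qquad L=\bigoplus_{j\notin I}L(V_j),
\]
where $L(V_j)=\bigoplus_{k\ge0}L_k(V_j)$ and $L_k(V_j)=(\ad P)^k(V_j)$. Each $L(V_j)$ is a graded Yetter--Drinfeld module over $\mathcal A$. The action is the adjoint one, and the coaction is the coproduct followed by the projection onto $\mathcal A$ in the first factor.

The derivations dual to $P$ vanish on $K$. Hence $\Delta_{k,1}$ restricts to an injective morphism
\[
\Phi\colon L_k(V_j)\longrightarrow\B^k(P)\otimes V_j
\]
in $\YD$. Up to a factor $g_j$, it is the component of the coaction in $\mathcal A\otimes L_0(V_j)$. Let $x\in V_i\subseteq P$. Applying $\Delta$ to $(\ad x)w=xw-(g_i\cdot w)x$, we obtain, as in \cite[Section 6]{HS10},
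\begin{equation}\label{eq:phi}
\Phi(w)=\sum u\otimes v\ \Longrightarrow\ \Phi\big((\ad x)w\big)=\sum xu\otimes v-(g_i\cdot u)(g_j\cdot x)\otimes g_i\cdot v .
\end{equation}
In particular, $L_1(V_j)$ is isomorphic to the image of $1-c^2$ on $P\otimes V_j$.

\begin{Lemma}\label{lem:string}
Let $P=V_1$, with $g_1$ acting on $V_1$ by $-1$, so that $\B(P)=\Lambda(V_1)$.
\begin{enumerate}
\item[(a)] If $V_j$ is a point, then $L_k(V_j)\simeq\Lambda^k(E_j)\otimes V_j$, where $E_j=(1-q_{1j}g_j)V_1$.
\item[(b)] Suppose that $\dim V_1=2$ and that, for all $j\ne1$, $\qt_{1j}=1$ and $g_1$ is a scalar on $V_j$. Then the braiding of $L$ coincides with its braiding in $\YD$.
\end{enumerate}
\end{Lemma}

\begin{proof}
When $g_1$ is a scalar on $V_j$, the right side of \eqref{eq:phi} is $\sum(x-q_{1j}g_j\cdot x)u\otimes v$. This gives (a). In (b), let $x_1\in V_1$ be an eigenvector of $\Gamma$. Each $1-q_{1j}g_j$ kills $x_1$ and maps $V_1$ into $\Bbbk x_1$. So $L_2(V_j)=0$, and the coaction of $L$ differs from the $\Gamma$-coaction by terms in $x_1\Bbbk\Gamma\otimes L$. These do not affect the braiding, since $\ad x_1$ kills $L$.
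\end{proof}

\section{Three lemmas on Hilbert series}

\subsection{Slices}
Choose $k_j\in\N_0$ for each $j\notin I$. The corresponding \emph{slice} is $M=\bigoplus_{j\notin I}L_{k_j}(V_j)$, regarded as an object of $\YD$ with the braiding of that category. We compute $H_M$ with the $\Z^\theta$-grading inherited from $\B(V)$.

\begin{Lemma}\label{lem:slice}
{\rm(a)} The subalgebra of $K$ generated by $M$ has Hilbert series $\ge H_M$. Hence $H_V\ge H_PH_M$ and $\GK\B(M)\le\GK\B(V)$.

{\rm(b)} Suppose that $L_{k_j+1}(V_j)=0$ for all $j\notin I$, and let $\lambda(\sum n_i\alpha_i)=\sum_{j\notin I}k_jn_j-\sum_{i\in I}n_i$. Then the part of $H_V$ in the region $\lambda\le0$ is $H_PH_M$.
\end{Lemma}

\begin{proof}
(a) Give $L_k(V_j)$ the \emph{level} $k-k_j$, so that $M$ is the component of level 0. Take homogeneous $v,w\in L$, with $v$ of degree $g\in\Gamma$. Then $c(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}$ equals $g\cdot w\otimes v$ plus extra terms, in which $v$ has lost some $d>0$ levels and $w$ has gained $d$.

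Draw $c_\sigma$ as a braid and number its strands by their initial positions. Two strands cross at most once, and then the one with the smaller number plays the role of $v$. So for every $i$ the total level of the strands $1,\dots,i$ never increases, and for some $i$ it drops whenever an extra term is used. Therefore extra terms do not contribute to the component $M^{\otimes n}\to M^{\otimes n}$ of the symmetrizer of $L$. This component is thus the symmetrizer of $M$. Comparing ranks in each degree gives (a).

(b) Now $\ad P$ kills $M$, so there are no extra terms on $M\otimes M$, and $M$ generates a copy of $\B(M)$. The form $\lambda$ is non-negative on the degrees of $K$, and this copy is the sum of the components with $\lambda=0$. Also $\lambda<0$ on the non-zero degrees of $\B(P)$. Apply Remark \ref{rem:log}.
\end{proof}

\subsection{Reflections}

\begin{Lemma}\label{lem:refl}
Suppose that, for each $j\notin I$, the module $L(V_j)$ has a last non-zero component $M_j=L_{m_j}(V_j)$, homogeneous of degree $\beta_j\in\Z^\theta$, and that one of the following holds:
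\begin{enumerate}
\item[(i)] $V_j$ is a point;
\item[(ii)] $m_j=1$, and for some $x\in P$, $f\in P^*$ the map $v\mapsto(f\otimes\id)(1-c^2)(x\otimes v)$ is bijective on $V_j$.
\end{enumerate}
Define the \emph{reflection of $V$ at $P$} to be $V'=P\oplus\bigoplus_{j\notin I}M_j^*$. Let $s\in GL(\Z^\theta)$ be given by $s(\alpha_i)=-\alpha_i$ for $i\in I$ and $s(\alpha_j)=\beta_j$ for $j\notin I$. Then
\[
\GK\B(V')=\GK\B(V),\qquad \ell_{V'}=\ell_V\circ s .
\]
\end{Lemma}

The labels and interactions of $V'$ are those of the degrees $s(\alpha_1),\dots,s(\alpha_\theta)$ in $V$.

\begin{proof}
Call a graded Yetter--Drinfeld module $X=\bigoplus_{k\ge0}X_k$ over $\mathcal A$ \emph{reduced} if $X_0$ generates it and every non-zero graded subobject meets $X_0$ non-trivially. Such an $X$ is determined by $X_0\in\YD$. Indeed, it is the quotient of the induced Yetter--Drinfeld module $\mathcal A\otimes_{\Bbbk\Gamma}X_0$ by its largest graded subobject lying in positive degrees. Every module of the form $L(Y)$ is reduced, because $\Phi$ is injective.

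We claim that the dual $L(V_j)^*$, graded so that $M_j^*$ has degree 0, is reduced. Passing to annihilators, this says that $M_j$ generates $L(V_j)$ and meets every non-zero graded subobject. In case (i) this is clear, since $L(V_j)$ has no proper non-zero graded subobject. In case (ii) it holds because $(f\otimes\id)\Phi$ maps $L_1(V_j)$ onto $V_j$ and $\ad x$ is injective on $V_j$.

Hence $L(M_j^*)\simeq L(V_j)^*$, and $\B(V')\simeq\B(L^*)\#\B(P)$. The symmetrizers of $L^*$ are the transposes of those of $L$. So the component of $\B(L^*)$ of degree $\gamma$, in the grading of $\B(V')$, is dual to the component of $\B(L)$ of degree $s(\gamma)$. Taking logarithms gives $\ell_{V'}=\ell_V\circ s$ outside $\Z^I$; on $\Z^I$ both sides equal $\ell_P$. Finally, as $\dim L<\infty$, the GK-dimension of $\B(V)$ is the growth exponent of $\dim\B^{\le n}(P)\cdot\dim\B^{\le n}(L)$, and likewise for $V'$.
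\end{proof}

\subsection{Degenerations}

\begin{Lemma}\label{lem:deg}
Consider braidings on a fixed finite-dimensional space whose matrix entries are rational functions of $\tau$. If the Nichols algebra has the same Hilbert series $H$ for infinitely many values of $\tau$, then its Hilbert series is $\le H$ for every $\tau$ at which the braiding is defined.
\end{Lemma}

\begin{proof}
The rank of $\mathbf S_n$ takes its maximal value for all but finitely many $\tau$.
\end{proof}

\section{A pale block of dimension 3 and a point}

In this section $V$ has shape (1).

\begin{Theorem}\label{th:31}
$\GK\B(V)<\infty$ if and only if $V$ is $\fE_{3,-}$ or $\fE_{3,+}$. Their Hilbert series are
\[
\frac{(1+t_1)^3(1+t_2)(1+t_1^2t_2)}{(1-t_1t_2)^2}\qquad\text{and}\qquad
\frac{(1+t_1)^3(1+t_1t_2^2)(1+t_1^3t_2^2)}{(1-t_2)(1-t_1^2t_2)(1-t_1t_2)^2},
\]
so their GK-dimensions are $2$ and $4$.
\end{Theorem}

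Suppose that $\GK\B(V)<\infty$. Theorem \ref{th:three}, applied to the 2-dimensional submodule of $V_1$ together with $V_2$, gives $q_{11}=-1$ and $q_{22},\qt_{12}\in\{\pm1\}$. If $\qt_{12}=-1$, then for $P=V_1$ the slice $L_1(V_2)\simeq V_1\otimes V_2$ violates Theorem \ref{th:block}. So $V=\fE_{3,\pm}$.

Now let $V=\fE_{3,\pm}$, twisted so that $q_{12}=q_{21}=1$. Write $T$ for the action of $g_2$. Choose $y$ spanning $V_2$ and a basis $x_1,x_2,x_3$ of $V_1$ with $Tx_i=x_i+x_{i-1}$, where $x_0=0$. Reflect at $V_1$. By Lemma \ref{lem:string}(a) we have $\beta_2=2\alpha_1+\alpha_2$, and the reflection is again $\fE_{3,\pm}$, with the same sign. Thus
\[
\ell_V(m,n)=\ell_V(2n-m,n).
\]
The part of $H_V$ in $n=0$ is $(1+t_1)^3$. So it suffices to check the stated formulas in the region $m\le n$. For this we take $P=V_2$.

\subsection{The case $\fE_{3,-}$}
Here $y^2=0$, so $L_2(V_1)=0$. The slice $L_1(V_1)\simeq y\otimes\langle x_1,x_2\rangle$ is a block with label 1. By Lemma \ref{lem:slice}(b), the part of $H_V$ in $m\le n$ is $(1+t_2)(1-t_1t_2)^{-2}$, as required.

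\subsection{The case $\fE_{3,+}$}
Let $D=\ad y$. By \eqref{eq:phi}, $\Phi(D^kx_i)=(-y)^k\otimes x_{i-k}$, which is zero for $k\geq i$. So $K$ is generated by $V_1$ and
\[
z_2=Dx_2,\qquad z_3=Dx_3,\qquad u=D^2x_3 .
\]
The only non-zero derivatives of these three elements are $\partial_1z_2=\partial_2z_3=-y$ and $\partial_1u=y^2$. The operators $D$ and $T$ commute, and $D(vv')=D(v)v'+T(v)D(v')$. Expanding $D^2(x_2^2)$, $D^3(x_2x_3+x_3x_2)$, $D^3(x_3^2)$ and $D^4(x_3^2)$, all of which vanish, we find
\begin{equation}\label{eq:rels}
z_2^2=0,\qquad uz_2+z_2u=0,\qquad uz_3+(z_3+2z_2)u=0,\qquad u^2=0 .
\end{equation}

Let $A$ be the subalgebra generated by $V_1$, $z_2$ and $z_3$. Expanding $D^2(x_3x_i+x_ix_3)=0$ gives $uV_1\subseteq V_1u+A$. With \eqref{eq:rels} this shows that $K=A+Au$. Next, $yK\subseteq K+Ky$, and so $\partial_1(A)\subseteq K+Ky$. Hence for $v,v'\in A$ the coefficient of $y^2$ in $\partial_1(v+v'u)\in\bigoplus_kKy^k$ is $v'$. It follows that the Hilbert series of $K$ is $1+t_1t_2^2$ times that of $A$. By Remark \ref{rem:log}, the part of $H_V$ in $m\le n$ is
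\[
(1-t_2)^{-1}(1+t_1t_2^2)\,h,
\]
where $h$ is the Hilbert series of the subalgebra generated by $z_2$ and $z_3$.

It remains to see that $h=(1-t_1t_2)^{-2}$. The slice $\langle z_2,z_3\rangle$ is a block with label $-1$, so $\ge$ holds by Lemma \ref{lem:slice}(a). For $\le$, put $w=z_2z_3+z_3z_2$. From $yz_2=z_2y$, $yz_3=u+(z_3+z_2)y$ and \eqref{eq:rels} we get $\partial_1w=u+z_2y$, $\partial_2w=0$ and $yw=wy$. Then
\begin{equation}\label{eq:cubic}
R:=z_3w-wz_3+z_2w=0 .
\end{equation}
Indeed $\partial_2R=-yw+wy=0$, the derivations dual to $x_3$ and $y$ kill $R$, and
\[
\partial_1R=z_3(u+z_2y)+(u+z_2y)z_3-wy+z_2u=uz_3+(z_3+2z_2)u=0 .
\]
By \eqref{eq:cubic} and $z_2^2=0$, the monomials $z_2^iw^jz_3^k$ with $i\le1$ span the subalgebra. This gives $\le$ and proves Theorem \ref{th:31}. \qed

\section{A pale block of dimension 2 and two points}

In this section $V$ has shape (2) and is connected.

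\begin{Theorem}\label{th:211}
$\GK\B(V)<\infty$ if and only if, up to exchanging the two points, $V$ is one of the spaces $\fE_{\mu,\nu}(a)$ or $\fF_\mu(a)$ of Table $\ref{tab}$. The GK-dimension is $2$ for the former and $4$ for the latter.
\end{Theorem}

We go through three cases, according to the number of points whose interaction with $V_1$ is $1$, and then compute the growth of $\B(\fF_\mu(a))$. Suppose that $\GK\B(V)<\infty$. By Theorem \ref{th:three}, $q_{11}=-1$, and $q_{jj}=\pm1$ whenever $a_j\ne0$. Take $P=V_1$. Lemma \ref{lem:string}(a) gives the following.
\begin{itemize}
\item If $\qt_{1j}=1$ and $a_j\neq0$, then $L(V_j)=V_j\oplus Z_j$, where $Z_j$ is a point of degree $\alpha_1+\alpha_j$ and label $-q_{jj}$.
\item If $\qt_{1j}\neq1$, then the components of $L(V_j)$ have dimensions $1,2,1$. The middle one, $J_j\simeq V_1\otimes V_j$, has label $-\qt_{1j}q_{jj}$. On it $g_1$ acts by a scalar and $g_i$ by a multiple of $1+a_iN$, for $i=2,3$.
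\end{itemize}

\subsection{Case (I): $\qt_{12}=\qt_{13}=1$}
We may assume that $a_2\ne0$. By Lemma \ref{lem:string}(b), $L$ is of diagonal type. Both $V_2$ and $Z_2$ have interaction $\qt_{23}$ with $V_3$, and one of them has label 1. So $\qt_{23}=1$ by Theorem \ref{th:diag}(i). Connectedness forces $a_3\ne0$, and $V=\fE_{\mu,\nu}(a)$.

Conversely, for $\fE_{\mu,\nu}(a)$ the diagram of $L$ has no edges and its labels are $1,1,-1,-1$. Hence $\GK\B(V)=2$.

\subsection{Case (II): $\qt_{12}=1$, $\qt_{13}\neq1$}
The slice $J_3\oplus V_2$ falls under Theorem \ref{th:three}, with $(a,b)=(a_2,a_3)$ and interaction $\qt_{23}$. If $a_2=0$, then part (i) of that theorem gives $\qt_{23}=1$, and $V$ is not connected. So we may take $a_2=1$; put $\mu=q_{22}$.

The slice $J_3\oplus Z_2$ has the same $(a,b)$ and the different interaction $\qt_{13}\qt_{23}$. By Theorem \ref{th:three}(i), one of the two interactions is $1$ and the other is $-1$, so $\qt_{13}=-1$. Apply the same statement to the slice with interaction $-1$. First, the label $q_{33}$ of $J_3$ is $-1$. Second, $a_3\in\{0,-1\}$. Third, the point of this slice has label $-1$, so it is $V_2$ exactly when $\mu=-1$; that is, $\qt_{23}=\mu$. Thus $V=\fF_\mu(a_3)$.

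\subsection{Case (III): $\qt_{12}\neq1$, $\qt_{13}\neq1$}
We may assume that $a_2\ne0$. Then $\qt_{12}=q_{22}=-1$ by Theorem \ref{th:three}(i). Let $Y\subset J_3$ be a $\Gamma$-stable line. The same theorem applies to $J_2\oplus V_3$ and $J_2\oplus Y$, which lie in slices. Both have $(a,b)=(a_3,a_2)$, and their interactions are $\pm\qt_{13}\qt_{23}$. One of these must be $-1$, whence $a_3=-a_2\neq0$. So $\qt_{13}=q_{33}=-1$ as well, and $\qt_{23}=\pm1$.

Replace $N$ by $\tau N$. For $\tau\ne0$ this is $V$ again. For $\tau=0$ it is of diagonal type with all labels and edges equal to $-1$. The diagram is a square if $\qt_{23}=1$, and it contains a triangle if $\qt_{23}=-1$. These are of affine Cartan type, so Theorem \ref{th:diag}(i) and Lemma \ref{lem:deg} exclude this case.

\subsection{The spaces $\fF_\mu(a)$}
The next result completes the proof of Theorem \ref{th:211}.

\begin{Proposition}\label{prop:F}
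The four algebras $\B(\fF_\mu(a))$ have GK-dimension $4$.
\end{Proposition}

\begin{proof}
\emph{Step 1: reflection at $V_1$.} Here $\beta_2=\alpha_1+\alpha_2$ and $\beta_3=2\alpha_1+\alpha_3$. These degrees have labels $-\mu$ and $-1$, their interaction is $-\mu$, and their interactions with $-\alpha_1$ are $1$ and $-1$. The pair $(a_2,a_3)$ changes only by a sign. So the reflection of $\fF_\mu(a)$ is $\fF_{-\mu}(a)$.

\smallskip
\emph{Step 2: reflection of $V=\fF_+(0)$ at $P=V_1\oplus V_2$.} Let $y$ span $V_2$ and $z$ span $Z_2$. By Lemma \ref{lem:string}(b), $\B(P)=\bigoplus_{i\le1,\,k\ge0}\Lambda(V_1)z^iy^k$, and
\begin{equation}\label{eq:n0}
H_P=\frac{(1+t_1)^2(1+t_1t_2)}{1-t_2}.
\end{equation}
Since $\ad y$ kills $V_3$, the module $L(V_3)$ is the image of $V_3$ under $\Lambda(V_1)+\Lambda(V_1)z$. Its highest possible degree is therefore $\beta_3=3\alpha_1+\alpha_2+\alpha_3$. By Step 1, the component of that degree has dimension
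\[
\ell_V(3,1,1)=\ell_{\fF_-(0)}(0,1,1)=1,
\]
where the last equality holds because $\qt_{23}\neq1$ in $\fF_-(0)$. So Lemma \ref{lem:refl} applies. The degree $\beta_3$ has label $-1$, and interactions $-1$ and $1$ with $-\alpha_1$ and $-\alpha_2$. The new point has $\Gamma$-degree $(g_1^3g_2g_3)^{-1}$, which acts on $V_1$ by a multiple of $1-N$. Hence the reflection is $\fF_+(-1)$, and
\begin{equation}\label{eq:s}
\ell_{\fF_+(-1)}(m,k,n)=\ell_V(3n-m,\,n-k,\,n).
\end{equation}
In particular, the four algebras have the same GK-dimension.

\smallskip
\emph{Step 3: the Hilbert series of $V=\fF_+(0)$.} In $\fF_+(-1)$ take $P=V_3$. Then $L_2(V_1)=0=L_1(V_2)$, and the slice $L_1(V_1)\oplus V_2$ has Hilbert series \eqref{eq:laist} with $u=t_1t_3$ and $w=t_2$. By Lemma \ref{lem:slice}(b), the part of $H_{\fF_+(-1)}$ in the region $m\le n$, $n>0$ is
\[
\frac{(1+t_3)(1+t_1t_2t_3)}{(1-t_1t_3)^2(1-t_1^2t_2t_3^2)} .
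\]
By \eqref{eq:s}, the part of $H_V$ in $m\ge2n>0$ is
\begin{equation}\label{eq:half}
\frac{(1+t_1^3t_2t_3)(1+t_1^2t_3)}{(1-t_1^2t_2t_3)^2(1-t_1^4t_2t_3^2)} .
\end{equation}
The part in $n=0$ is \eqref{eq:n0}.

Finally, reflect $V$ at $V_3$. This is allowed, since $1-c^2=2$ on $V_3\otimes V_1$. We have $\beta_1=\alpha_1+\alpha_3$ and $\beta_2=\alpha_2$, and the reflection is again $\fF_+(0)$. So $\ell_V(m,k,n)=\ell_V(m,k,m-n)$. Thus the part of $H_V$ in $n>m$ is $1+t_3$. The part in $n\le m<2n$ is the mirror image of the part in $m>2n$, which we know from \eqref{eq:n0} and \eqref{eq:half}; it equals $(1+t_1t_3)^2(1+t_1t_2t_3)(1+t_1^3t_2t_3^2)$. Altogether, $H_V$ is a polynomial with non-negative coefficients divided by $(1-t_2)(1-t_1^2t_2t_3)^2(1-t_1^4t_2t_3^2)$. The GK-dimension is 4.
\end{proof}

\begin{Remark}\label{rem:gap}
(a) The braiding determines, for each $g\in GL(V)$, the space of those $v$ with $c(v\otimes w)=gw\otimes v$ for all $w$. When the support generates $\Gamma$, it therefore determines $V$ as a Yetter--Drinfeld module over the image of $\Gamma$ in $GL(V)$. So the presence of a pale block and the data in Table \ref{tab} are invariants of the braiding, up to renumbering. Hence $\fF_-(0)$ and $\fF_\pm(-1)$ satisfy Hypothesis \ref{hyp} and are not isomorphic to any space listed in \cite{AAM}.

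(b) The spaces $\fF_-(a)$ are discarded at the end of the proof of \cite[Lemma 5.4]{AAM}. There the coefficient of $x_{132}=(\ad x_1)(\ad x_3)x_2$ in a certain relation is found to be zero by applying $\partial_1$ and $\partial_3$; but both derivations kill $x_{132}$. The space $\fF_+(-1)$ is discarded in \cite[Proposition 5.6]{AAM}, by a statement on a block and two points quoted from \cite{AAH}. We use no statement of that kind.

(c) Here is a check that avoids reflections. Let $T=\left(\begin{smallmatrix}\tau&1\\0&\tau^{-1}\end{smallmatrix}\right)$. Modify $\fF_+(-1)$ by letting $g_2$ and $g_3$ act on $V_1$ by $q_{21}\tau^{-1}T$ and $q_{31}T^{-1}$, and by putting $q_{22}=\tau^2$. At $\tau=1$ nothing changes. If $\tau$ is not a root of unity, we get a diagonal braiding. Its diagram is a chain with labels $-1,-1,-1,\rho^2$ and edges $\rho^{-1},\rho,\rho^{-2}$, where $\rho=-\tau$. This is the super type of $\mathfrak{osp}(4|4)$, whose root system is finite \cite{H09,AA}. So Lemma \ref{lem:deg} already shows that $\GK\B(\fF_+(-1))<\infty$.
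\end{Remark}

\section{Two summands of dimension 2}

In this section $V$ has shape (3). Choose bases with $x_1=N_1x_{3/2}$ in $V_1$ and $x_2=N_2x_{5/2}$ in $V_2$.

\begin{Theorem}\label{th:22}
$\GK\B(V)<\infty$ if and only if $q_{11}=-1$, $\qt_{12}=1$ and, after rescaling $(a,b)$, the triple $(q_{22};a,b)$ is one of
\begin{equation}\label{eq:four}
(-1;1,0),\qquad(1;-1,2),\qquad(1;-1,1),\qquad(-1;-1,1).
\end{equation}
The GK-dimensions are $2$, $2$, $4$ and $4$.
\end{Theorem}

One reflection excludes all other triples, and one deformation bounds the growth of these four.

\subsection{The possible parameters}
Suppose that $\GK\B(V)<\infty$. Theorem \ref{th:three} for $V_1\oplus\Bbbk x_2$ gives $q_{11}=-1$ and $q_{22},\qt_{12}\in\{\pm1\}$. Take $P=V_1$. If $\qt_{12}=-1$, then the slice $L_1(V_2)\simeq V_1\otimes V_2$ violates Theorem \ref{th:block}. So $\qt_{12}=1$.

By \eqref{eq:phi}, $\Phi$ turns $\ad x_1$ and $\ad x_{3/2}$ into left multiplication on $\Lambda(V_1)\otimes V_2$ by
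\[
-a\,x_1\otimes N_2\qquad\text{and}\qquad-x_1\otimes1-a\,(x_1+x_{3/2})\otimes N_2 .
\]
All products of two such operators vanish, so $L_2(V_2)=0$. The module $J=\Phi(L_1(V_2))$ has label $-q_{22}$ and basis
\[
w_1=x_1\otimes x_2,\qquad w_2=x_1\otimes x_{5/2}+a\,x_{3/2}\otimes x_2 .
\]
Up to scalars, $g_1$ and $g_2$ fix $w_1$ and send $w_2$ to $w_2+aw_1$ and $w_2+(a+b)w_1$, respectively. Thus $J$ is a block exactly when $2a+b\ne0$.

If $a=0$, then by Lemma \ref{lem:string}(b) the braided subspace $V_2\oplus\Bbbk\,\Phi^{-1}(w_1)$ of $L$ is a block plus a point with ghost $-2$ or $-1$. This contradicts Theorem \ref{th:three}(ii). Hence $a\ne0$, and the same statement for $V_2\oplus\Bbbk x_1$ yields:
\begin{equation}\label{eq:cond}
\text{either $b=0$ and $q_{22}=-1$, or $b\ne0$ and the ghost lies in $\N$.}
\end{equation}
Lemma \ref{lem:refl}(ii) applies, with $x=x_{3/2}$ and $f$ the coefficient of $x_1$. The reflection $V_1\oplus J^*$ has shape (3), with triple $(-q_{22};-a,2a+b)$. So this triple satisfies \eqref{eq:cond} too.

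If $b=0$, we have the first triple in \eqref{eq:four}. Otherwise let $\mathscr G\in\N$ be the ghost of $V_2\oplus\Bbbk x_1$.
\begin{itemize}
\item The triple $(1;-\mathscr G,2)$ reflects to $(-1;\mathscr G,2-2\mathscr G)$. So $\mathscr G=1$ or $\mathscr G/(2\mathscr G-2)\in\N$; that is, $\mathscr G\le2$.
\item The triple $(-1;-\mathscr G,1)$ reflects to $(1;\mathscr G,1-2\mathscr G)$. So $2\mathscr G/(2\mathscr G-1)\in\N$; that is, $\mathscr G=1$.
\end{itemize}
These are the other three triples in \eqref{eq:four}.

\subsection{The GK-dimensions}
Let $(q_{22};a,b)$ be as in \eqref{eq:four}, and take $P=V_2$. The slice $L_1(V_1)$ is isomorphic to $J$, since $c$ identifies the images of $1-c^2$ on $V_1\otimes V_2$ and on $V_2\otimes V_1$. So $H_V\ge H_{V_2}H_J$. For the first two triples one of $V_2$ and $J$ is a block, and for the last two both are. Theorem \ref{th:block} gives the lower bounds $2,2,4,4$.

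For the upper bounds, put
\[
T=\begin{pmatrix}\tau&1\\0&\tau^{-1}\end{pmatrix},\qquad (n_{ij})=\begin{pmatrix}0&a\\a&b\end{pmatrix},
\]
and let the generator $g_i$ of $\Z^2$ act on $V_j=\Bbbk^2$ by $q_{ij}T^{n_{ij}}$. At $\tau=1$ we recover the braiding of $V$.

If $\tau$ is not a root of unity, then each $V_j$ has a basis of eigenvectors $v_j^\pm$ of $T$, with eigenvalues $\tau^{\pm1}$. The interaction of $v_i^+$ and $v_j^-$ is $q_{ij}\tau^{-n_{ij}}\,q_{ji}\tau^{n_{ji}}=1$ for all $i,j$. So the diagram has two components, namely
\[
\big(-1,\ \tau^{\pm2a},\ q_{22}\tau^{\pm b}\big),
\]
and the Hilbert series is the product of theirs. By Theorem \ref{th:diag}(ii), this series does not depend on $\tau$, and each component has GK-dimension $1,1,2,2$ in the four cases. Lemma \ref{lem:deg} gives the upper bounds $2,2,4,4$. This proves Theorem \ref{th:22}, and with it Theorem \ref{th:main}. \qed

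\begin{thebibliography}{99}

\bibitem{AA} N. Andruskiewitsch, I. Angiono, On finite dimensional Nichols algebras of diagonal type, \emph{Bull. Math. Sci.} \textbf{7} (2017), 353--573, arXiv:1707.08387.

\bibitem{AAHd} N. Andruskiewitsch, I. Angiono, I. Heckenberger, On finite GK-dimensional Nichols algebras of diagonal type, \emph{Contemp. Math.} \textbf{728} (2019), 1--23, arXiv:1803.08804.

\bibitem{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger, On finite GK-dimensional Nichols algebras over abelian groups, \emph{Mem. Amer. Math. Soc.} \textbf{271} (2021), no. 1329, arXiv:1606.02521.

\bibitem{AAM} N. Andruskiewitsch, I. Angiono, M. Moya Giusti, Rank 4 Nichols algebras of pale braidings, \emph{SIGMA} \textbf{19} (2023), 021, arXiv:2108.02608.

\bibitem{AHS} N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider, The Nichols algebra of a semisimple Yetter--Drinfeld module, \emph{Amer. J. Math.} \textbf{132} (2010), 1493--1547.

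\bibitem{AG} I. Angiono, A. Garc\'ia Iglesias, Finite GK-dimensional Nichols algebras of diagonal type and finite root systems, arXiv:2212.08169.

\bibitem{BO} D. Bagio, L. N. Orozco Garc\'ia, Pointed Hopf algebras from pale braidings in characteristic 2, arXiv:2611.11672.

\bibitem{H06} I. Heckenberger, The Weyl groupoid of a Nichols algebra of diagonal type, \emph{Invent. Math.} \textbf{164} (2006), 175--188.

\bibitem{H09} I. Heckenberger, Classification of arithmetic root systems, \emph{Adv. Math.} \textbf{220} (2009), 59--124.

\bibitem{HS10} I. Heckenberger, H.-J. Schneider, Root systems and Weyl groupoids for Nichols algebras, \emph{Proc. Lond. Math. Soc.} \textbf{101} (2010), 623--654.

\bibitem{HS13} I. Heckenberger, H.-J. Schneider, Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras, \emph{Adv. Math.} \textbf{244} (2013), 354--394.

\bibitem{Li} B. Li, Reflections of Nichols algebras in braided monoidal categories, arXiv:2611.08900.

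\end{thebibliography}

\end{document}
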